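# Sharp thresholds for pointwise Lipschitz selections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messerschmidt proved that a convex-valued correspondence satisfying a pointwise Lipschitz condition with constant $\alpha$ has, for each $\beta>\alpha$, a continuous selection that is pointwise $\beta$-Lipschitz on a dense set. Under a weaker hypothesis, we determine how large this set can be made. The constant $\alpha$ is attained on a dense set. On complete spaces without isolated points, $2\alpha$ is attained on Cantor sets. On complete separable spaces, $K\alpha$ with $K>5$ is attained on a set carrying a positive fraction $1-O(1/K)$ of the Hausdorff dimension. The thresholds $1,2,5$ are sharp, including the endpoints, and so is the rate $1/K$.

## 1. Introduction

Throughout, $(M,d)$ is a metric space, $X$ is a real Banach space, and $\varphi$ assigns to each $x\in M$ a nonempty closed convex set $\varphi(x)\subset X$. A *selection* is a map $f$ with $f(x)\in\varphi(x)$. Put
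$$\operatorname{Lip}f(b)=\limsup_{x\to b}\frac{\|f(x)-f(b)\|}{d(x,b)},\qquad L_\beta(f)=\{b:\operatorname{Lip}f(b)\le\beta\},$$
where upper limits at isolated points are $0$. We write $\dim$ for Hausdorff dimension and $B(b,r)$ for an open ball. A set is *separated* if its mutual distances have a positive lower bound. It is *$\sigma$-discrete* if it is a countable union of separated sets. Every metric space has a dense $\sigma$-discrete subset.

### Previous results

Messerschmidt [10, Theorem 3.4] assumes that through each point $(b,y)$ of the graph of $\varphi$ there passes a continuous selection $g$ with $\|g(x)-y\|\le\alpha d(x,b)$ near $b$. He proves that for each $\beta>\alpha$ there is a continuous selection $f$ with $L_\beta(f)$ dense. It can be taken bounded if $\varphi$ has a bounded continuous selection. The dense set he constructs is $\sigma$-discrete, so it is countable when $M$ is separable. He also shows that $L_\beta(f)=M$ cannot be required. To my knowledge, this is the strongest previous result in this generality.

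Related results have different hypotheses or conclusions. Dontchev [3] constructs local continuous selections that are pointwise Lipschitz at one point. Fefferman and Shvartsman [4] characterize the existence of Lipschitz selections when the values are compact and of bounded finite dimension. Selection along the tree of an ultrametric domain appears, for compact-valued maps, in [6].

### New results

We assume only that
$$\limsup_{x\to b}\frac{\operatorname{dist}(y,\varphi(x))}{d(x,b)}\le\alpha\qquad\text{for all }b\in M,\ y\in\varphi(b).\tag{H$_\alpha$}$$
This follows from Messerschmidt's hypothesis. It also holds if $\varphi$ is $\alpha$-Lipschitz for the Hausdorff distance. It implies lower semicontinuity, so continuous selections exist by Michael's theorem.

**Theorem A.** There are a universal constant $C$ and a universal function $\theta:(5,\infty)\to(0,1]$, with $\theta(K)\ge1-C/K$, such that the following holds. Let $\varphi$ satisfy (H$_\alpha$), let $f_0$ be a continuous selection, let $\varepsilon>0$, and let $D\subset M$ be $\sigma$-discrete. Then there is a single continuous selection $f$ with $\sup\|f-f_0\|\le\varepsilon$ and all of the following properties.

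* **(a)** $D\subset L_\alpha(f)$.
* **(b)** If $M$ is complete and has no isolated points, every nonempty open set contains a Cantor set that lies in $L_{2\alpha}(f)$.
* **(c)** If $M$ is complete and separable and $\alpha>0$, then for every nonempty open $U$ and every $K>5$,
$$\dim\big(U\cap L_{K\alpha}(f)\big)\ge\theta(K)\dim U.$$
In particular, $\{\operatorname{Lip}f<\infty\}$ has full Hausdorff dimension in every open set.

Part (a) alone contains Messerschmidt's theorem, with $\beta=\alpha$ and a prescribed dense set. The next theorem shows that each part is sharp.

**Theorem B.** On each of the following spaces there is a correspondence with closed affine values, $1$-Lipschitz for the Hausdorff distance, such that every selection $f$ has the stated property.

* **(a)** On $M=c_0$: $\operatorname{Lip}f\ge1$ everywhere, and $\{\operatorname{Lip}f<2\}$ is countable.
* **(b)** On a certain compact $M$ with $\dim M=1$: $\dim L_5(f)=0$.
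* **(c)** On $M=\mathbb R^2$: $\dim L_K(f)\le2-c/K$ for all $K\ge1$, where $c>0$ is universal. Moreover, $\{\operatorname{Lip}f<\infty\}$ is meagre and Lebesgue null.

For example, let $T:X\to Y$ be a bounded linear surjection of Banach spaces, and let $\alpha$ be the norm of the inverse of $X/\ker T\to Y$. Theorem A applies to $\varphi=T^{-1}$ and refines the Bartle–Graves theorem. If $Y$ is separable and infinite dimensional, it gives a continuous right inverse $f$ such that $L_\alpha(f)$ is dense and, for every $\beta>5\alpha$, the set $L_\beta(f)$ has infinite dimension in every ball.

### Tools

Besides the Baire category theorem and the mass distribution principle, we use four published results.

* **Michael [11].** A lower semicontinuous correspondence from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection.
* **Mendel–Naor [9].** There is $C_0\ge1$ such that, for $0<\epsilon<1$, every compact metric space $Z$ of finite dimension has a closed subset $Y$ with $\dim Y\ge(1-\epsilon)\dim Z$ that carries an ultrametric $\rho$ with $d\le\rho\le(C_0/\epsilon)d$.
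* **Howroyd [5].** If $V$ is an analytic subset of a complete separable metric space and $0<s<\dim V$, then $V$ contains a compact set of finite positive $\mathcal H^s$-measure.
* **Whitney extension** (see [7]). A $K$-Lipschitz map from a nonempty closed subset of $\mathbb R^2$ into a Banach space has a $CK$-Lipschitz extension to $\mathbb R^2$ with values in the convex hull of its image. Here $C$ is universal.

The weighted Ramsey lemma and the pruning of levels in Section 4 adapt ideas from [1, 9]. Section 6.1 uses the classical approximate midpoint method [2, Chapter 10]. The example in Section 6.3 is related to the planar transportation obstructions of [8, 12].

## 2. Two lemmas

In Sections 2–5 we assume (H$_\alpha$). Let $S$ be nonempty and compact, and let $\gamma$ be a selection on an open set $W\supset S$, not necessarily continuous. Put
$$e(t)=\sup\left\{\frac{\|\gamma(x)-\gamma(s)\|}{d(x,s)}:s\in S,\ x\in W,\ 0<d(x,s)\le t\right\},$$
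with $\sup\emptyset=0$. We call $\gamma$ *$\beta$-calm on $S$* if $\lim_{t\downarrow0}e(t)\le\beta$.

**Lemma 1 (patching).** Let $\gamma$ be $\beta$-calm on $S$. Let $f$ be a continuous selection with $\|\gamma-f\|<\delta$ on $S$, and let $U\supset S$ be open. Then there is a continuous selection $f'$ with $f'=f$ off $U$, $\|f'-f\|\le\delta$ everywhere, and $S\subset L_\beta(f')$.

*Proof.* The map $\gamma$ is continuous on $S$ and bounded near $S$. After shrinking $W$, we may therefore assume that the nondecreasing function $e$ is bounded. Put $\omega(t)=t^2+\int_t^{2t}e$. Then $\omega$ is continuous, $\omega(t)>te(t)$ for $t>0$, and $\limsup_{t\downarrow0}\omega(t)/t\le\beta$.

For $x\in W\setminus S$, let
$$O(x)=\{y:\|y-\gamma(s)\|<\omega(d(x,s))\text{ for all }s\in S\}.$$
This set is convex and contains $\gamma(x)$. The graph of $O$ is open because $S$ is compact. Hence $x\mapsto\overline{\varphi(x)\cap O(x)}$ is lower semicontinuous, and it has a continuous selection $h$ on $W\setminus S$.

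Put $h=\gamma$ on $S$. Then $\|h(x)-h(s)\|\le\omega(d(x,s))$ for all $x\in W$ and $s\in S$. So $h$ is a continuous selection on $W$ with $\operatorname{Lip}h\le\beta$ on $S$. Take a continuous $\chi:M\to[0,1]$ that equals $1$ near $S$ and has closed support inside $\{x\in U\cap W:\|h(x)-f(x)\|<\delta\}$. Set $f'=f+\chi(h-f)$. ∎

The hypothesis (H$_\alpha$) has no uniformity in $(b,y)$. We recover some by category. For $Z\subset M$, let $G_Z=\{(b,y):b\in Z,\ y\in\varphi(b)\}$. Call $(b,y)\in G_Z$ *$\alpha'$-regular along $Z$ with radius $r$* if the following holds:

> For all $z\in Z\cap B(b,r)$, $v\in\varphi(z)\cap B(y,r)$ and $x\in B(b,r)$, there is $w\in\varphi(x)$ with $\|w-v\|\le\alpha'd(z,x)$.

The point $x$ need not lie in $Z$.

**Lemma 2.** If $Z$ is complete, then $G_Z$ is completely metrizable. For each $\alpha'>\alpha$, the points that are $\alpha'$-regular along $Z$ with some radius contain a dense open subset of $G_Z$.

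*Proof.* By lower semicontinuity, the sets $\{(b,y):\operatorname{dist}(y,\varphi(b))<1/n\}$ are open. So $G_Z$ is a $G_\delta$ subset of $Z\times X$.

Fix $\alpha<\alpha''<\alpha'$. Let $F_j$ be the set of $(b,y)\in G_Z$ such that $\operatorname{dist}(y,\varphi(x))\le\alpha''d(x,b)$ whenever $d(x,b)<1/j$. These sets are closed in $G_Z$ and cover it. By Baire's theorem, the union of their interiors is dense. Each interior point of an $F_j$ is $\alpha'$-regular with a sufficiently small radius $r<1/(2j)$. ∎

## 3. Cantor sets with constant $2\alpha$

**Proposition 3.** Let $M$ be complete without isolated points. Let $N\subset M$ be meagre, $U$ nonempty and open, $f$ a continuous selection, and $\delta>0$. Then there are a Cantor set $S\subset U\setminus N$ and a selection $\gamma$ near $S$ that is $2\alpha$-calm on $S$ and satisfies $\|\gamma-f\|<\delta$ on $S$.

*Proof.* Cover $N$ by closed nowhere dense sets $N_n$, $n\ge0$. Let $R$ be the set of $(b,y)\in G_M$ with $b\notin\bigcup N_n$ that are $\alpha'$-regular along $M$ for every $\alpha'>\alpha$. The projection $G_M\to M$ is open by lower semicontinuity, so the preimage of each $N_n$ is nowhere dense. By Lemma 2, $R$ is dense in $G_M$.

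**The set.** Put $\epsilon_n=2^{-n-3}$, $\alpha_n=\alpha+\epsilon_n$ and $A=\alpha+1$. For finite binary words $\sigma$ we choose $(b_\sigma,y_\sigma)\in R$ and balls $B_\sigma=B(b_\sigma,\rho_\sigma)$. With $n=|\sigma|$ and $d_\sigma=d(b_{\sigma0},b_{\sigma1})$, we require:

* $(b_\sigma,y_\sigma)$ is $\alpha_n$-regular with radius $\rho_\sigma$, and $B_\sigma\cap N_n=\emptyset$;
* $(b_{\sigma0},y_{\sigma0})=(b_\sigma,y_\sigma)$, $\ 0<d_\sigma<\epsilon_n\rho_\sigma/A$, and $\|y_{\sigma1}-y_{\sigma0}\|<\alpha_nd_\sigma$;
* $\rho_{\sigma0},\rho_{\sigma1}\le\epsilon_nd_\sigma$.

The conditions on $(b_{\sigma1},y_{\sigma1})$ define an open subset of $G_M$. It is nonempty by (H$_\alpha$), because $b_\sigma$ is not isolated, so it meets $R$. At the root we also arrange that $B_\emptyset\subset U$, $\rho_\emptyset<\delta/2$, and $\|f-y_\emptyset\|<\delta/2$ on $B_\emptyset$.

The balls $B_{\sigma0},B_{\sigma1}$ are disjoint subsets of $B_\sigma$. Since $d_{\sigma i}\le d_\sigma/2$, every extension $\sigma'$ of $\sigma$ satisfies
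$$d(b_{\sigma'},b_\sigma)\le2\epsilon_n\rho_\sigma,\qquad\|y_{\sigma'}-y_\sigma\|\le2\epsilon_n\rho_\sigma.\tag{1}$$
Along each infinite branch, $(b_\sigma,y_\sigma)$ therefore converges to a pair $(s,\gamma(s))$, which also satisfies (1). The points $s$ form a Cantor set $S\subset U\setminus N$, and $\|\gamma-f\|<\delta$ on $S$. Regularity gives $\operatorname{dist}(y_\sigma,\varphi(s))\le A\,d(b_\sigma,s)\to0$ along the branch, so $\gamma(s)\in\varphi(s)$.

**The extension.** For $x\in B_\emptyset\setminus S$, let $\sigma$ be the longest word with $x\in B_\sigma$, and put $n=|\sigma|$ and $t_i=d(x,b_{\sigma i})$. By regularity at $(b_\sigma,y_\sigma)$, choose $w_i\in\varphi(x)$ with $\|w_i-y_{\sigma i}\|\le\alpha_nt_i$. Define
$$\gamma(x)=\frac{t_1^2w_0+t_0^2w_1}{t_0^2+t_1^2}\in\varphi(x).$$
Since $d_\sigma\le t_0+t_1$, we have $\|w_{1-i}-y_{\sigma i}\|\le\alpha_n(t_i+2t_{1-i})$. Hence
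$$\|\gamma(x)-y_{\sigma i}\|\le\alpha_nt_i\frac{(t_0+t_1)^2}{t_0^2+t_1^2}\le2\alpha_nt_i\qquad(i=0,1).\tag{2}$$
Combining (1) with (2) for $i=0$ gives, for every word $\tau$,
$$\|\gamma(x)-y_\tau\|\le3A\rho_\tau\qquad(x\in B_\tau).\tag{3}$$

**Calmness.** Let $s\in S$ and $x\in B_\emptyset\setminus\{s\}$. Let $\tau$ be the longest word whose ball contains both points, and let $n=|\tau|$. Choose $i$ with $s\in B_{\tau i}$, and put $t=d(x,b_{\tau i})\ge\rho_{\tau i}$. By (1), both $d(s,b_{\tau i})$ and $\|\gamma(s)-y_{\tau i}\|$ are at most $\epsilon_nt$.

If $x\notin B_{\tau(1-i)}$, then (2) gives $\|\gamma(x)-y_{\tau i}\|\le2\alpha_nt$. Otherwise $t\ge(1-\epsilon_n)d_\tau$, and (3) gives $\|\gamma(x)-y_{\tau i}\|\le(\alpha_n+3A\epsilon_n)d_\tau$. In both cases,
$$\frac{\|\gamma(x)-\gamma(s)\|}{d(x,s)}\le\frac{2\alpha_n+4A\epsilon_n}{(1-\epsilon_n)^2}.$$
Finally, $d(x,s)\ge(1-\epsilon_n)\rho_{\tau i}$, and there are finitely many words of each length. So $n\to\infty$ uniformly as $d(x,s)\to0$, and the bound tends to $2\alpha$. ∎

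## 4. Sets of large dimension

Let $Z$ be a compact metric space. Consider a nonempty compact $S\subset Z$, successively finer finite partitions $\mathcal P_0=\{S\},\mathcal P_1,\dots$ of $S$, and a point $p(Q)\in Z$ for each cell $Q$. Cells at different levels are regarded as distinct. Write $p_n(x)=p(Q)$ for $x\in Q\in\mathcal P_n$, and put
$$\ell_n(x)=\sum_{j\ge n}d(p_j(x),p_{j+1}(x)).$$
Two points *split at level $n$* if they share a cell of $\mathcal P_n$ but not of $\mathcal P_{n+1}$. We call $S$ a *$\Lambda$-tree in $Z$* if these data can be chosen so that $p_n(x)\to x$ for all $x\in S$, and
$$\ell_n(x)\le\Lambda\,d(x,x')\quad\text{whenever $x,x'$ split at level $n$.}$$

We will find large $\Lambda$-trees for every $\Lambda>1$. Fix $\eta>0$, and write $\operatorname{sep}F$ for the least distance between distinct points of a finite set $F$. Call $F\subset Z$ a *star* if $|F|\le1$ or if $F$ lies in a closed ball of $Z$ of radius $(1+\eta)\operatorname{sep}F$. Two-point sets are stars, and subsets of stars are stars.

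**Lemma 4.** Let $k\ge1$ be an integer and $q=2k+1$. Suppose that $F\subset Z$ is finite and $\operatorname{diam}F<(1+\eta)^k\operatorname{sep}F$. For any positive weights $(b_x)_{x\in F}$, there is a star $F'\subset F$ with
$$\sum_{x\in F'}b_x\ge\Big(\sum_{x\in F}b_x^q\Big)^{1/q}.$$

*Proof.* Let $E\subset F$, and let $m$ be the largest size of a star in $E$. A maximal $r$-separated subset of the part of $E$ in a closed ball of radius $(1+\eta)r$ is a star. So that part is covered by at most $m$ closed balls of radius $r$. Start from radius $\operatorname{diam}F$ and iterate $k$ times. The final balls are centred in $E$ and have radius less than $\operatorname{sep}F$, so $|E|\le m^k$.

Order the weights as $b_1\ge b_2\ge\cdots$ and normalize so that $\sum b_j^q=1$. If $j^{1/k}b_j\ge1$ for some $j$, take a largest star among the first $j$ points. Otherwise $b_j^{2k}<j^{-2}$ for all $j$, and
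$$1=\sum b_j^q\le b_1+b_2\sum_{j\ge2}j^{-2}\le b_1+b_2.$$
In this case take the first two points. ∎

**Proposition 5.** For each $\Lambda>1$ there is $\vartheta(\Lambda)\in(0,1]$, with $\vartheta(\Lambda)\ge1-4C_0/\Lambda$, such that every compact $Z$ with $0<\dim Z<\infty$ contains a $\Lambda$-tree of dimension at least $\vartheta(\Lambda)\dim Z$.

*Proof.* Suppose that a closed set $Y\subset Z$ carries an ultrametric $\rho$ with $d\le\rho\le\Delta d$. Rescale both metrics so that $\rho\le1$. Given $\lambda\le1/2$, let the cells of level $n$ be the closed $\rho$-balls in $Y$ of radius $\lambda^n$. They form a finite clopen partition of $Y$. Their $d$-diameters are at most $\lambda^n$, and points in different cells are more than $\lambda^n/\Delta$ apart. Mark a point $z(Q)$ in each cell $Q$.

If $\Lambda>4C_0$, apply the Mendel–Naor theorem with $\epsilon=4C_0/\Lambda$. Take $S=Y$, $\lambda=1/2$ and $p(Q)=z(Q)$. If $x,x'$ split at level $n$, then
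$$\ell_n(x)\le2^{1-n}\le4\rho(x,x')\le\Lambda d(x,x').$$
This gives the fraction $1-4C_0/\Lambda$.

It remains to obtain some positive fraction for every $\Lambda>1$. Apply the Mendel–Naor theorem with $\epsilon=1/2$, so that $\Delta=2C_0$ and $\dim Y>t:=\frac13\dim Z$. Choose $0<\eta<1/2$ with $(1+14\eta)/(1-2\eta)\le\Lambda$. Put $\lambda=\eta/\Delta$, choose $k$ with $(1+\eta)^k>\Delta/\lambda$, and put
$$q=2k+1,\qquad\kappa_n=\lambda^{(n-1)t/(2q)}.$$
Let $\mu(Q)$ be the infimum of $\sum_i\lambda^{t\cdot\operatorname{level}(Q_i)}$ over all covers of $Q$ by cells $Q_i$. Then $\mu$ is subadditive, $\mu(Q)\le\lambda^{nt}$ at level $n$, and $\mu(Y)>0$ because $t<\dim Y$.

**Step 1: finite pruning.** Fix a depth $N$. A *mass on $Q$* is a nonnegative function $m$ on $Q$ and its descendants of level at most $N$ such that:

* its value on a cell of level $j$ is at most $\kappa_j$;
* its value on a cell of level less than $N$ is the sum of its values on the children.

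A cell is *charged* if $m$ is positive on it. It *branches* if it has at least two charged children. Call $m$ *admissible* if every cell of level at most $N-2$ satisfies:

> $(*)$ If the cell branches, then none of its children branches, and the marked points of its charged grandchildren form a star.

The admissible masses on $Q$ form a compact set, because $(*)$ persists when the set of charged cells shrinks. Let $a(Q)$ be the maximum of $m(Q)$ over this set. Let $b(Q)$ be the maximum over the admissible masses for which $Q$ does not branch. Then $a(Q)\ge b(Q)>0$, and $b(Q)\ge a(R)$ for every child $R$ of $Q$.

We claim that, for $Q$ of level $n\le N$,
$$a(Q)=\kappa_n\qquad\text{or}\qquad a(Q)b(Q)\ge\mu(Q)^{1/q}.\tag{4}$$
The first alternative holds at level $N$. We proceed by downward induction. If some child $R$ has $a(R)=\kappa_{n+1}$, then
$$a(Q)b(Q)\ge\kappa_{n+1}^2=\lambda^{nt/q}\ge\mu(Q)^{1/q}.$$

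Otherwise $n\le N-2$, and every child $R$ satisfies the second alternative. For each child $R$, take a mass attaining $b(R)$. It charges exactly one child $R'$ of $R$. The mutual distances of the points $z(R')$ lie in $(\lambda^{n+1}/\Delta,\lambda^n]$. Apply Lemma 4 to these points with weights $b(R)$. Add the masses corresponding to the resulting star, and scale the sum down to total $\kappa_n$ if its total exceeds $\kappa_n$. The result is an admissible mass on $Q$. Thus either $a(Q)=\kappa_n$, or
$$a(Q)b(Q)\ge\Big(\sum_Rb(R)^q\Big)^{1/q}\max_Ra(R)\ge\Big(\sum_R\mu(R)\Big)^{1/q}\ge\mu(Q)^{1/q}.$$
This proves (4).

**Step 2: the limit.** By (4), $a(Y)\ge\min\{\kappa_0,\mu(Y)^{1/(2q)}\}>0$ for every $N$. A diagonal subsequence as $N\to\infty$ gives a nonzero mass on all cells that satisfies $(*)$ at every level. It defines a Borel measure on $Y$, whose support $S$ consists of the points all of whose cells are charged. A subset of $Y$ of diameter at most $\lambda^n/\Delta$ lies in one cell of level $n$, so it has measure at most $\kappa_n$. The mass distribution principle gives
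$$\dim S\ge\frac t{2q}=\frac{\dim Z}{6q}.$$
Note that $q$ depends only on $\Lambda$.

**Step 3: $S$ is a $\Lambda$-tree.** Partition $S$ by the charged cells. If $Q$ branches, let $p(Q)$ be the centre of a ball witnessing that the set in $(*)$ is a star. Otherwise let $p(Q)$ be the marked point of its only charged child. In both cases $d(p_j(x),x)\le3\lambda^j$.

Suppose that $x,x'$ split at level $n$, and let $r$ be the separation of the corresponding star. Then $r>\lambda^{n+1}/\Delta$, so $\lambda^{n+2}<\eta r$. By $(*)$, $p_{n+1}(x)$ and $p_{n+1}(x')$ are distinct points of this star, within $\lambda^{n+2}$ of $x$ and $x'$ respectively. Hence $d(x,x')\ge(1-2\eta)r$, while
$$\ell_n(x)\le(1+\eta)r+\lambda^{n+2}+2\sum_{j\ge n+2}3\lambda^j\le(1+14\eta)r.$$
Thus $\ell_n(x)\le\Lambda d(x,x')$. ∎

**Proposition 6.** Let $\Omega\subset M$ be a nonempty compact set whose nonempty relatively open subsets all have dimension $s\in(0,\infty)$. Let $\alpha'>\alpha$, $\Lambda>1$ and $\delta>0$, and let $f$ be a continuous selection. Then there are a compact $S\subset\Omega$ with $\dim S\ge\vartheta(\Lambda)s$ and a selection $\gamma$ near $S$ that is $(1+4\Lambda)\alpha'$-calm on $S$ and satisfies $\|\gamma-f\|<\delta$ on $S$.

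*Proof.* By Lemma 2, choose $(b,y)\in G_\Omega$ that is $\alpha'$-regular along $\Omega$ with some radius $r$ and has $\|y-f(b)\|<\delta/2$. Let $Z=\{z\in\Omega:d(z,b)\le\varrho\}$, where $0<\varrho<r$ is so small that
$$\alpha'(1+2\Lambda)\varrho<\min\{r,\delta/2\},\qquad\|f-y\|<\delta/2\ \text{ on }Z.$$
Take a $\Lambda$-tree $S$ in $Z$ from Proposition 5. After discarding initial partitions, we may assume that $\mathcal P_1$ has at least two cells. Then $\ell_0\le2\Lambda\varrho$ on $S$.

Choose $v(S)\in\varphi(p(S))$ within $\alpha'\varrho$ of $y$. Recursively, for each child $R$ of a cell $Q$, choose $v(R)\in\varphi(p(R))$ with
$$\|v(R)-v(Q)\|\le\alpha'd(p(R),p(Q)).$$
All these vectors stay within $\alpha'(1+2\Lambda)\varrho<r$ of $y$, so regularity applies at every step.

Along the cells containing $z\in S$, the vectors $v(Q)$ converge to a limit $\gamma(z)$. It lies in $\varphi(z)$, because $\operatorname{dist}(v(Q),\varphi(z))\le\alpha'd(p(Q),z)\to0$. Also $\|\gamma(z)-y\|<\min\{r,\delta/2\}$, so $\|\gamma-f\|<\delta$ on $S$. If $z,z'$ split at level $n$, then
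$$\|\gamma(z)-\gamma(z')\|\le\alpha'(\ell_n(z)+\ell_n(z'))\le2\Lambda\alpha'd(z,z').$$

For $x\in B(b,r)\setminus S$, let $z_x$ be a nearest point of $S$. By regularity, choose $\gamma(x)\in\varphi(x)$ within $\alpha'd(x,z_x)$ of $\gamma(z_x)$. For every $z\in S$ we have $d(x,z_x)\le d(x,z)$ and $d(z_x,z)\le2d(x,z)$. Hence $\|\gamma(x)-\gamma(z)\|\le(1+4\Lambda)\alpha'd(x,z)$. ∎

## 5. Proof of Theorem A

Enlarge $D$ so that it is dense, and write it as a disjoint union of separated sets $D_j$, $j\ge1$.

**Preparation for (c).** Suppose that the hypotheses of (c) hold, so that $D$ is countable. List all quadruples $(V_i,q_i,\Lambda_i,\alpha_i')$ in which $V_i$ belongs to a fixed countable base, the other entries are rational, and
$$0<q_i<\dim V_i,\qquad\Lambda_i>1,\qquad\alpha_i'>\alpha.$$
Choose pairwise distinct $s_i\in(q_i,\dim V_i)$. By Howroyd's theorem, choose compact $Y_i\subset V_i$ with $0<\mathcal H^{s_i}(Y_i)<\infty$. The Borel sets
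$$Y_i\setminus\Big(D\cup\bigcup_{j:\,s_j<s_i}Y_j\Big)$$
are pairwise disjoint, and the $i$th has finite positive $\mathcal H^{s_i}$-measure. Take a compact subset of it of positive measure, and let $\Omega_i$ be the support of the restriction of $\mathcal H^{s_i}$ to that subset. The compact sets $\Omega_i\subset V_i$ are pairwise disjoint and miss $D$. Every nonempty relatively open subset of $\Omega_i$ has dimension $s_i$.

**The induction.** We perform countably many tasks, described below, enumerated in a single sequence. Step $n$ produces a closed set $S_n$, a number $\beta_n$, and a continuous selection $f_n$ with $S_n\subset L_{\beta_n}(f_n)$ and
$$\|f_n(x)-f_{n-1}(x)\|\le w_n(x):=2^{-n}\varepsilon\min\{1,\operatorname{dist}(x,T_n)^2\}.\tag{5}$$
Here $T_n=\bigcup_{j<n}S_j$ and $\operatorname{dist}(x,\emptyset)=\infty$. Every compact set disjoint from $T_n$ has a neighbourhood on which $w_n$ has a positive lower bound. We use such neighbourhoods and bounds as $U$ and $\delta$ in Lemma 1. The choices below make the sets $S_n$ pairwise disjoint.

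*Tasks of type (a), one for each $j$.* Put $S_n=D_j$ and $\beta_n=\alpha$. For $b\in D_j$, choose $\gamma_b(x)\in\varphi(x)$ with
$$\|\gamma_b(x)-f_{n-1}(b)\|\le\operatorname{dist}(f_{n-1}(b),\varphi(x))+d(x,b)^2.$$
Then $\gamma_b(b)=f_{n-1}(b)$, and $\gamma_b$ is $\alpha$-calm on $\{b\}$. Apply Lemma 1 in a small ball about each $b$, of radius less than a third of a separation constant of $D_j$. These balls are uniformly separated, so the simultaneous modification is continuous.

*Tasks of type (b), one for each $j$, if the hypotheses of (b) hold.* Separated sets are now nowhere dense, as are closed sets that miss $D$. So $T_n$ is nowhere dense, and $N=D\cup\bigcup_i\Omega_i$ is meagre. (There are no $\Omega_i$ if (c) does not apply.) For each point $e$ of a maximal $1/j$-separated set, choose a nonempty open subset of $B(e,1/(3j))$ on which $w_n$ has a positive lower bound. Apply Proposition 3 and Lemma 1 there, avoiding $N$. Let $S_n$ be the union of the resulting Cantor sets, and put $\beta_n=2\alpha$. The balls are uniformly separated, so $S_n$ is closed and $f_n$ is continuous.

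*Tasks of type (c), one for each $i$, if the hypotheses of (c) hold.* The compact set $\Omega_i$ misses $T_n$. Proposition 6 and Lemma 1 give $S_n\subset\Omega_i$ with $\dim S_n\ge\vartheta(\Lambda_i)s_i$ and $\beta_n=(1+4\Lambda_i)\alpha_i'$.

**Conclusion.** By (5), $f_n$ converges uniformly to a continuous selection $f$ with $\|f-f_0\|\le\varepsilon$. For $s\in S_n$, (5) also gives
$$\|f(x)-f_n(x)\|\le\varepsilon\,d(x,s)^2\qquad(x\in M).$$
Hence $\operatorname{Lip}f(s)=\operatorname{Lip}f_n(s)\le\beta_n$. This proves (a). It also proves (b), because every nonempty open set contains one of the balls $B(e,1/(3j))$.

For (c), define
$$\theta(K)=\sup\{\vartheta(\Lambda):\Lambda\in\mathbb Q,\ 1<\Lambda<(K-1)/4\}.$$
For $K>5$ this is positive and at least $1-20C_0/K$. Let $\Lambda$ be as in the supremum, and let $q$ be rational with $0<q<\dim U$. Some basic open set $V\subset U$ has $\dim V>q$, and some rational $\alpha'>\alpha$ has $(1+4\Lambda)\alpha'\le K\alpha$. The task for $(V,q,\Lambda,\alpha')$ gives $\dim(U\cap L_{K\alpha}(f))\ge\vartheta(\Lambda)q$. Taking suprema proves (c). ∎

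## 6. Proof of Theorem B

For a selection $f$, put
$$E(\beta,j)=\{s:\|f(x)-f(s)\|\le\beta d(x,s)\text{ whenever }d(x,s)<1/j\}.$$
Then $\{\operatorname{Lip}f<\beta\}\subset\bigcup_jE(\beta,j)$.

### 6.1. The thresholds 1 and 2

Let $T:\ell_1\to c_0$ be a linear map taking the open unit ball onto the open unit ball, and let $\varphi(x)=T^{-1}\{x\}$. Then $\operatorname{dist}(y,\varphi(x))=\|Ty-x\|$, so $\varphi$ is $1$-Lipschitz. Every selection satisfies $\|f(x)-f(x')\|\ge\|x-x'\|$, so $\operatorname{Lip}f\ge1$.

It suffices to show that $E(\beta,j)$ is $1/j$-separated when $\beta<2$. Suppose that it contains $a,b$ with $0<r=\|a-b\|<1/j$. Choose $0<\eta<1$ with $\beta(1+\eta)<2$, and choose $N$ with $|a_i-b_i|\le\eta r$ for $i>N$. Put
$$x_n=\frac{a+b}2+\frac r2\,(e_{N+1}+\dots+e_{N+n-1}-e_{N+n}).$$
These points have mutual distances $r$, and each is within $(1+\eta)r/2$ of both $a$ and $b$.

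The sequence $f(x_n)$ is bounded. Pass to a subsequence along which it converges coordinatewise to some $u\in\ell_1$ and $\|f(x_n)-u\|\to t$. The sequence is $r$-separated, so $2t\ge r$. For every $v\in\ell_1$, coordinatewise convergence gives $\|f(x_n)-v\|\to\|u-v\|+t$. Therefore
$$\beta(1+\eta)r\ge\|u-f(a)\|+\|u-f(b)\|+2t\ge2r,$$
a contradiction. This proves B(a). ∎

### 6.2. The threshold 5

We first construct finite examples. Fix integers $h\ge1$ and $B\ge2$, and put
$$k=64\cdot24^h,\qquad m=k^4,\qquad V=\{1,\dots,B\}^h.$$
For $0\le i\le h$, a *cluster of level $i$* is the set of all words with prescribed first $h-i$ letters. A *hub* is a set $A\subset V$ with $2\le|A|\le k$. Put $\operatorname{len}A=24^i$, where $i\ge1$ is the least level of a cluster containing $A$.

Let $\Gamma(h,B)$ be the graph whose vertices are the points of $V$ and the hubs. It has an edge $(a,A)$ of length $\operatorname{len}A$ whenever $a\in A$. Its path metric has diameter at most $4\cdot24^h$. For functions $u,\xi$ on edges and $\psi$ on vertices, put
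$$\|u\|=\sum_e\operatorname{len}(e)|u(e)|,\qquad\langle u,\xi\rangle=\sum_eu(e)\xi(e),\qquad\nabla\psi(a,A)=\psi(A)-\psi(a).$$
Write $\|u\|_E=\|u1_E\|$ for a set $E$ of edges.

**Lemma 7.** Let $S\subset V$. Suppose that an edge function $u(v)$ is given for each vertex $v$ that is a point of $S$ or a hub contained in $S$. Assume that
$$\langle u(v)-u(v'),\nabla\psi\rangle=\psi(v)-\psi(v')$$
for all such $v,v'$ and all $\psi$, and that
$$\|u(A)-u(a)\|\le(5+24^{-h})\operatorname{len}A$$
for all hubs $A\subset S$ and all $a\in A$. Then $|S|\le(m+1)^hB$.

*Proof.* We show that no cluster of level $i\ge1$ has $m$ subclusters of level $i-1$ that each contain at least two points of $S$. The largest number $s_i$ of points of $S$ in a cluster of level $i$ then satisfies $s_0\le1$ and $s_i\le B+ms_{i-1}$, which gives the lemma.

Suppose that $\mathcal C$ is such a family of $m$ subclusters, and put $L=24^i$. Using two-point hubs, we get $\|u(a)-u(a')\|\le12L$ for points of $S$ in the given cluster. The bound improves to $L/2$ within one subcluster.

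Pick one point of $S$ in each $c\in\mathcal C$, and subtract the average of their $u$-values from every $u(v)$. The hypotheses are unchanged. Now $\|u(a)\|\le12L$ and $\|u(A)\|\le18L$ for the points and hubs of $S$ in the given cluster.

For $c\in\mathcal C$, let $I_c$ be the set of edges at hubs contained in $c$. Let $E_c$ be the set of edges at hubs that meet $c$ but are not contained in $c$. Edges in $E_c$ have length at least $L$. The sets $I_c$ are disjoint from each other and from every $E_{c'}$.

*Choice of points.* For distinct $a,a'\in S\cap c$, pairing with $\nabla1_{\{a\}}$ gives
$$1\le\tfrac1{24}\|u(a)-u(a')\|_{I_c}+\tfrac12.$$
So some $a_c\in S\cap c$ satisfies
$$\|u(a_c)\|_{I_c}\ge6.\tag{6}$$
Let $\psi_c$ equal $2$ on the points of $c$ and on the hubs contained in $c$, equal $1$ on the other hubs meeting $c$, and vanish elsewhere. Then $|\nabla\psi_c|=1_{E_c}$, and our normalization gives $\langle u(a_c),\nabla\psi_c\rangle=2-2/m$.

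*Choice of a hub.* Each edge belongs to at most $k$ of the sets $E_c$. For a uniformly random $k$-element subfamily $\mathcal A\subset\mathcal C$, it follows that
$$\mathbb E\sum_{\substack{c,c'\in\mathcal A\\c\ne c'}}\|u(a_c)\|_{E_c\cap E_{c'}}\le\frac{k^2}{m^2}\cdot m\cdot12kL=\frac{12L}k.$$
Fix $\mathcal A$ for which the sum is at most $12L/k$. The hub $A=\{a_c:c\in\mathcal A\}$ has $\operatorname{len}A=L$. For $c\in\mathcal A$, put $F_c=E_c\setminus\bigcup_{c'\in\mathcal A\setminus\{c\}}E_{c'}$. Then
$$\langle u(a_c),1_{F_c}\nabla\psi_c\rangle\ge2-\frac2m-\frac{12}k\ge2-\frac{14}k.\tag{7}$$
The $k$ sets $F_c\cup I_c$ are disjoint. So we may fix $c\in\mathcal A$ with
$$\|u(A)\|_{F_c\cup I_c}\le18L/k.\tag{8}$$

*The contradiction.* Let $g=\max_{c'\in\mathcal A}\psi_{c'}$, except that $g(A)=3$. Then $|\nabla g|\le1$, the support of $\nabla g$ lies in $\bigcup_{c'\in\mathcal A}E_{c'}$, and $\nabla g=\nabla\psi_c$ on $F_c$. Put
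$$w=u(A)-u(a_c),\qquad\xi=(1-2\cdot1_{F_c})\nabla g.$$
Then $|\xi|\le1$, and $\xi$ is supported on edges outside $I_c$ of length at least $L$. Also $\langle w,\nabla g\rangle=3-2=1$. By (6)–(8),
$$\begin{aligned}\|w\|&\ge L\langle w,\xi\rangle+\|w\|_{I_c}\\&\ge L\big(1+2(2-14/k)\big)-2\|u(A)\|_{F_c}+6-\|u(A)\|_{I_c}\\&\ge5L+6-64L/k\ \ge\ 5L+5.\end{aligned}$$
But the hypothesis gives $\|w\|\le(5+24^{-h})L\le5L+1$. ∎

**The space.** Choose positive integers $h_n\le n$ that take every positive integer value infinitely often. Define
$$r_1=1,\qquad B_n=2^{n+8}/r_n,\qquad r_{n+1}=r_nB_n^{-h_n},\qquad\lambda_n=\frac{r_n}{4\cdot24^{h_n}}.$$
Then $r_{n+1}/\lambda_n=4(24/B_n)^{h_n}$ is less than $1$ and tends to $0$.

Let $\Gamma_n=\Gamma(h_n,B_n)$, with point set $V_n$, path metric $\rho_n$, and a base point $o_n\in V_n$. Let $M$ consist of the sequences of vertices $x_n\in\Gamma_n$ such that, whenever $x_n$ is a hub, $x_j=o_j$ for all $j>n$. With the metric
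$$d(x,y)=\sum_n\lambda_n\rho_n(x_n,y_n),$$
the space $M$ is compact. It is the union of $P=\prod V_n$ and a countable set.

Fixing the first $n-1$ coordinates partitions $P$ into $1/r_n$ cylinders of diameter at most $2r_n$. So $\dim M\le1$. A subset of $P$ with diameter in $[\lambda_n,\lambda_{n-1})$ lies in one such cylinder, so its uniform product measure is at most $r_n$. Since $r_n\le2^{-n(n-1)/2}$ and $1\le r_n/\lambda_n\le4\cdot24^n$, we have $r_n=\lambda_n^{1-o(1)}$. The mass distribution principle gives $\dim M=1$.

**The correspondence.** Let $X$ be the $\ell_1$-sum of the edge spaces of the graphs $\Gamma_n$. Put
$$\varphi(x)=\{(u_n)\in X:\langle u_n,\nabla\psi\rangle=\lambda_n(\psi(x_n)-\psi(o_n))\text{ for all }n\text{ and all }\psi:\Gamma_n\to\mathbb R\}.$$
The signed indicator of a shortest path from $v'$ to $v$ in $\Gamma_n$ has norm $\rho_n(v,v')$, and its pairing with $\nabla\psi$ is $\psi(v)-\psi(v')$. Adding $\lambda_n$ times such paths shows that $\varphi$ has nonempty values and is $1$-Lipschitz.

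Let $f$ be a selection. Fix $h$, $j$ and $5<\beta<5+24^{-h}$, and take $n$ large with $h_n=h$. Fix one of the cylinders above, and let $S\subset V_n$ be the set of $n$th coordinates of the points of $E(\beta,j)$ in it. For $a\in S$, choose such a point $x^a$ with $n$th coordinate $a$. For a hub $A\subset S$, let $x^A\in M$ have the same first $n-1$ coordinates and $n$th coordinate $A$. For $a\in A$,
$$d(x^a,x^A)\le\lambda_n\operatorname{len}A+2r_{n+1}=(1+o(1))\lambda_n\operatorname{len}A,$$
uniformly in all choices. So, for large $n$, the vectors $u(v)=f(x^v)_n/\lambda_n$ satisfy the hypotheses of Lemma 7.

Consequently, for infinitely many $n$, the set $E(\beta,j)\cap P$ is covered by at most
$$(m+1)^hB_n/r_n\le(m+1)^hB_n^2$$
sets of diameter at most $2r_{n+1}\le2B_n^{-h}$. Here $m$ depends only on $h$. Hence $\dim E(\beta,j)\le2/h$, and so $\dim L_5(f)\le2/h$. Since $h$ is arbitrary, B(b) follows. ∎

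### 6.3. The rate $1/K$

Let $X$ be the space of finite $\mathbb R^2$-valued Borel measures on $\mathbb R^2$, with the total variation norm. Write $\langle u,\xi\rangle=\int\xi\cdot du$, and define
$$\varphi(x)=\{u:\langle u,\nabla\psi\rangle=\psi(x)-\psi(0)\text{ for all }\psi\in C_c^\infty(\mathbb R^2)\}.$$
Adding the tangent measures of line segments shows that $\varphi$ has nonempty values and is $1$-Lipschitz. Below, $C\ge1$ denotes universal constants.

**Lemma 8.** Let $S\subset\mathbb R^2$ and $K\ge1$. Suppose that $g:S\to X$ is $K$-Lipschitz and that
$$\langle g(s)-g(s'),\nabla\psi\rangle=\psi(s)-\psi(s')\qquad(s,s'\in S,\ \psi\in C_c^\infty).$$
Then $\dim\overline S\le2-c/K$, where $c>0$ is universal.

*Proof.* The hypothesis passes to the closure and to subsets. It also passes to translates and dilates of $S$: push the measures forward and multiply them by the dilation factor. We may assume that $S$ is closed.

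We find an integer $2\le N\le e^{CK}$ with the following property. When any axis-parallel square $Q$ is divided into $(2N)^2$ equal squares, at most half of them meet $S\cap Q$. Iteration then gives $\dim S\le2-\log2/\log(2N)$, which proves the lemma.

By the invariance above, we may take $\emptyset\ne S\subset Q=[0,1]^2$. Subtracting a constant, we may assume that $g(s_0)=0$ for some $s_0\in S$. Let $F:\mathbb R^2\to\operatorname{conv}g(S)$ be a $CK$-Lipschitz extension of $g$.

For $N\ge2$, choose a smooth $\zeta$ with $0\le\zeta\le1$, supported in $(1/N,1)$, such that $\int\zeta(t)\,dt/t\ge\frac12\log N$. Put
$$\psi(z)=\int_{|z|}^\infty\zeta(t)\frac{dt}t,\qquad a(r)=-\frac1r\int_0^r\zeta(t)\,dt,\qquad W_j(z)=a(|z|)\frac{z_j\,z}{|z|^2}\quad(j=1,2).$$
Then $\psi\in C_c^\infty$, $\ 0\le\psi(z)\le\log^+(1/|z|)$, and $|\nabla\psi|\le N$. Also $\psi(z)\ge\frac12\log N$ for $|z|\le1/N$. The vector fields $W_j$ vanish near $0$ and are smooth with bounded derivatives of all orders. Since $a'+a/r=-\zeta/r$, direct differentiation gives
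$$\nabla\psi=\partial_1W_1+\partial_2W_2,\qquad|W_j|\le1.\tag{9}$$

Consider
$$H(x)=\langle F(x),\nabla\psi(\cdot-x)\rangle+\psi(s_0-x).$$
If $F(x)$ is replaced by $g(s)$, this expression equals $\psi(s-x)$. Since $F(x)\in\operatorname{conv}g(S)$, we get $H\ge0$. If $|x-s|\le1/N$ for some $s\in S$, we also get
$$H(x)\ge\psi(s-x)-N\|F(x)-g(s)\|\ge\tfrac12\log N-CK.\tag{10}$$

Fix a compactly supported Lipschitz function $0\le\chi\le1$ equal to $1$ on $Q$. Since $F(s_0)=0$, the map $G=\chi F$ is $CK$-Lipschitz, with support in a fixed compact set. For $0<t<1$, a change of variables gives
$$\int\Big\langle G(x),\frac{W_j(\cdot-x+te_j)-W_j(\cdot-x)}t\Big\rangle dx=\int\Big\langle\frac{G(x+te_j)-G(x)}t,W_j(\cdot-x)\Big\rangle dx.$$
The right side is at most $CK$ in absolute value. Let $t\to0$, sum over $j$, and use (9) and $\int\psi\le C$. We obtain $\int\chi H\le CK$.

If a proportion $p$ of the small squares meet $S$, then (10) and $H\ge0$ give
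$$p\big(\tfrac12\log N-CK\big)\le CK.$$
Taking $N=\lceil e^{6CK}\rceil$, with $C$ as in this inequality, yields $p\le1/2$. ∎

The set $L_K(f)$ is covered by countably many subsets of the sets $E(2K,j)$, each of diameter less than the corresponding $1/j$. On each of them $f$ is $2K$-Lipschitz. By Lemma 8, their closures have dimension at most $2-c/(2K)$, so they are also null and nowhere dense. This proves B(c). ∎
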